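\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\kk}{\Bbbk}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\sbull}{{\scriptscriptstyle\bullet}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Permutation resolutions from fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balmer and Benson that each modular
representation of a finite group is a direct summand of one having a finite
resolution by permutation modules.
\end{abstract}

\maketitle

Fix a finite group~$G$ and a field~$\kk$ of characteristic~$p>0$. All modules
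are finite-dimensional, and $\otimes$ denotes the tensor product over~$\kk$
with diagonal action. A $\kk G$-module is a \emph{permutation module} if it
has a basis~$X$ permuted by~$G$, in which case we write it~$\kk X$. Such
modules are closed under direct sums and, since
$\kk X\otimes\kk Y\cong\kk(X\times Y)$, under tensor products.

By a \emph{permutation resolution} $P_\sbull\to M$ of a $\kk G$-module~$M$ we
mean a finite exact sequence
\begin{equation}
\label{eq:resol}
0\to P_n\to\cdots\to P_1\to P_0\to M\to 0
\end{equation}
in which $P_0,\ldots,P_n$ are permutation modules. Our aim is a direct proof
of the following result.

\begin{Thm}
\label{thm:main}
For every $\kk G$-module~$M$ one can find a $\kk G$-module~$N$ for which
$M\oplus N$ has a permutation resolution. If $G$ is a $p$-group, one can
take~$N=0$.
\end{Thm}

The first assertion is the main theorem of Balmer--Benson~\cite{BB}, who
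reduce it to elementary abelian groups by a theorem of Carlson~\cite{Carlson}.
The second is due to Balmer--Gallauer~\cite[\S\S\,2--3]{BG}, whose simpler
proof replaces that reduction by a Koszul complex. (They also show that, for
any~$G$, the module $M$ itself has a finite resolution by direct summands of
permutation modules. That refinement is not reproved here.)

Even for $p$-groups, both proofs go through a stronger statement, the
existence of `good' resolutions: permutation resolutions which are free up to
an arbitrarily prescribed degree. One constructs these for the trivial module
and then propagates them by a two out of three property. The latter is proved
by choosing one resolution to be free over the whole length of another,
lifting a morphism to a chain map between them, and taking its cone.

We keep the Koszul complex of~\cite{BG}, but we need neither good resolutions
nor the two out of three property, and we lift no chain maps. The observation
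is that one can pass from $M/M^G$ to~$M$ by changing a single term of a
resolution. This requires freeness in degree zero only. The change destroys
that freeness, but one tensor product restores it, so the induction can be run
on the bare existence of a resolution~\eqref{eq:resol}.

As in~\cite{BB}, it is enough to treat $p$-groups. Indeed, let $S$ be a Sylow
$p$-subgroup of~$G$. The multiplication map
$\Ind_S^G\Res^G_SM=\kk G\otimes_{\kk S}M\to M$ has the $\kk G$-linear section
$m\mapsto[G:S]^{-1}\sum_{gS\in G/S}g\otimes g^{-1}m$. Writing $N$ for its
kernel, we get $\Ind_S^G\Res^G_SM\cong M\oplus N$. Induction is exact and
sends $\kk X$ to $\kk(G\times_SX)$, so it turns a permutation resolution
of~$\Res^G_SM$ into one of~$M\oplus N$.

Here is the change of a single term.

\begin{Prop}
\label{prop:extend}
Let $L\subseteq M$ be a submodule which is a permutation module. If $M/L$ has
a permutation resolution~$Q_\sbull$ with $Q_0$ free, then $M$ has a
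permutation resolution of the form
\[
0\to Q_n\to\cdots\to Q_1\to Q_0\oplus L\to M\to 0.
\]
\end{Prop}

\begin{proof}
Since $Q_0$ is free, the augmentation $\varepsilon\colon Q_0\onto M/L$ lifts
to a $\kk G$-linear map $f\colon Q_0\to M$. Then $M=f(Q_0)+L$, so the map
\[
Q_0\oplus L\to M,\qquad (x,y)\mapsto f(x)-y,
\]
is onto. Its kernel consists of the pairs $(x,f(x))$ with $f(x)\in L$, and is
therefore isomorphic to~$\ker(\varepsilon)$ by the first projection. Now
splice with the exact sequence
$0\to Q_n\to\cdots\to Q_1\to\ker(\varepsilon)\to 0$.
\end{proof}

Over a $p$-group, the hypothesis on~$Q_0$ can always be arranged.

\begin{Prop}
\label{prop:free}
Let $G$ be a $p$-group. If a $\kk G$-module~$M$ has a permutation
resolution~$P_\sbull$, then it has a permutation resolution~$Q_\sbull$ with
$Q_0$ free.
\end{Prop}

\begin{proof}
Let $G$ act by left translation on the full simplex with vertex set~$G$. As
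the simplex is contractible, its augmented chain complex
\begin{equation}
\label{eq:simplex}
0\to C_{|G|-1}\to\cdots\to C_1\to C_0\to\kk\to 0,
\qquad C_i=\Lambda^{i+1}(\kk G),
\end{equation}
is an exact sequence of $\kk G$-modules. The module $C_i$ is the direct sum of
the lines $\kk\cdot(g_0\wedge\cdots\wedge g_i)$, one for each
face~$\{g_0,\ldots,g_i\}$, and $G$ permutes these lines. The stabiliser~$H$ of
a line acts on it by a homomorphism $H\to\kk^\times$, which is trivial because
$H$ is a $p$-group and $\kk^\times$ has no element of order~$p$. Hence the
orbit of that line spans a copy of~$\kk(G/H)$. Thus $C_\sbull$ is a
permutation resolution of~$\kk$, with $C_0=\kk G$.

Set $Q_\sbull=C_\sbull\otimes P_\sbull$. This is a bounded complex of
permutation modules, and it resolves $\kk\otimes M\cong M$ by the K\"unneth
formula over the field~$\kk$. If $P_0=\kk X$ then $Q_0\cong\kk(G\times X)$,
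which is free because $G$ acts freely on~$G\times X$.
\end{proof}

\begin{Rem}
The ingredients of both propositions are known. The
complex~\eqref{eq:simplex} is the Koszul complex of~\cite[\S\,3]{BG}, and
tensor products serve to produce free terms in both~\cite{BB} and~\cite{BG}.
Proposition~\ref{prop:extend} is the first step of the horseshoe lemma. Its
short exact sequence $0\to\ker(\varepsilon)\to Q_0\oplus L\to M\to 0$ is the
`rotation' which precedes the cone argument in~\cite{BB}, and covers of this
shape are used by Walsh~\cite{Walsh} for groups of order~$p$. The contribution
of this note is that alternating these two steps already proves the theorem.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Sylow argument above, we may assume that $G$ is a $p$-group. We show by
induction on~$\dim_\kk M$ that $M$ has a permutation resolution, the case
$M=0$ being clear. If $M\ne0$, then the submodule $L=M^G$ of fixed points is
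non-zero, as always for a $p$-group in characteristic~$p$. It is a permutation
module, since $G$ acts trivially on it. By induction, $M/L$ has a permutation
resolution. By Proposition~\ref{prop:free}, it has one whose term of degree
zero is free. By Proposition~\ref{prop:extend}, $M$ has a permutation
resolution.
\end{proof}

\begin{Rem}
The proof also tells us the terms of the resolution. Let $G$ be a $p$-group
and let $L_1=M^G$, $L_2=(M/M^G)^G$, \ldots, $L_\ell$ be the non-zero socle
layers of a module $M\ne0$, each placed in degree zero. Every step of the
induction tensors with~$C_\sbull$ and then adds one layer. So, as a graded
module, the resulting resolution of~$M$ is
\[
L_1\,\oplus\,(C_\sbull\otimes L_2)\,\oplus\,\cdots\,\oplus\,
(C_\sbull^{\otimes(\ell-1)}\otimes L_\ell),
\]
and its length is $(\ell-1)(|G|-1)$. Here $\ell$ is at most the Loewy length
of~$\kk G$, hence at most~$|G|$. For an arbitrary finite group with Sylow
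$p$-subgroup~$S$, the resolution in Theorem~\ref{thm:main} can therefore be
chosen of length at most $(|S|-1)^2$, independently of~$M$. This bound is not
sharp: for the group of order~$p$, the optimal bound with $N=0$ is $p-2$,
by~\cite{Walsh}.
\end{Rem}

\begin{thebibliography}{Wal25}

\bibitem[BB20]{BB}
P.~Balmer and D.~Benson,
\emph{Resolutions by permutation modules},
Arch. Math. (Basel) (2020); arXiv:2003.04373.

\bibitem[BG23]{BG}
P.~Balmer and M.~Gallauer,
\emph{Finite permutation resolutions},
Duke Math. J. \textbf{172} (2023), no.~2, 201--229; arXiv:2009.14091.

\bibitem[Car00]{Carlson}
J.~F. Carlson,
\emph{Cohomology and induction from elementary abelian $p$-subgroups},
Q. J. Math. \textbf{51} (2000), 169--181.

\bibitem[Wal25]{Walsh}
J.~Walsh,
\emph{Permutation dimensions of prime cyclic groups},
preprint (2025), arXiv:2504.11841.

\end{thebibliography}

\end{document}
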